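\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\m}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lift}[1]{#1\langle D\rangle}

\title{Asymptotically optimal exponents in the Ramsey problem\\ for semilinear graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_t(s,n)$ be the Ramsey number of the class of graphs whose edges are defined by the signs of $t$ linear functions. Tomon proved that $R_t(s,n)=O_t(s^{\beta}n(\log n)^{\gamma})$, with $\beta$ and $\gamma$ exponential in $t$. We improve this to
$$R_t(s,n)=O_t\big(s^{3^t}n(\log n)^{t-1}\big),$$
and we show that both exponents are asymptotically optimal: the best possible $\gamma$ is $t-o(t)$, already for triangle-free graphs, and the best possible $\beta$ is $3^{t-o(t)}$. The same results hold for the corresponding coloring problem. Our triangle-free construction is based on tensor powers, and its analysis uses a vector-valued martingale inequality.
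\end{abstract}

\section{Introduction}

A graph with no clique of size $s$ and no independent set of size $n$ can have $n^{\Omega(s)}$ vertices. For many graphs of geometric origin, such as intersection graphs of boxes, the number of vertices is instead linear in $n$ up to a power of $\log n$. A common setting for these examples is the class of semilinear graphs, introduced by Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}. In this paper, we find asymptotically which power of $\log n$ this class requires.

A finite graph $G$ is \emph{semilinear of complexity $t$} if $V(G)\subset\R^d$ for some $d$, and there are linear functions $f_1,\dots,f_t:\R^d\times\R^d\to\R$ (constant terms are allowed) and a set $\Phi\subset\{-1,0,1\}^t$ such that distinct vertices $\m x,\m y$ are adjacent exactly when
$$(\sgn f_1(\m x,\m y),\dots,\sgn f_t(\m x,\m y))\in\Phi.$$
As in \cite{T21}, this rule must give the same answer for $(\m x,\m y)$ and $(\m y,\m x)$. We write $R_t(s,n)$ for the least number of vertices that forces a clique of size $s$ or an independent set of size $n$ in such a graph. The main theorem of Tomon \cite{T21} states that
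\begin{equation}\label{eq:old}
R_t(s,n)=O_t\big(s^{\beta}n(\log n)^{\gamma}\big)
\end{equation}
for some $\beta=\beta(t)$ and $\gamma=\gamma(t)$. The exponents supplied by his proof are exponential in $t$.

\subsection{The exponent of the logarithm}

Tomon \cite{T21} also showed that $R_{10}(3,n)=\Omega(n\log n/\log\log n)$, and asked whether higher powers of $\log n$ are needed in \eqref{eq:old}. It is now known that they are. Chan and Har-Peled \cite{CH} pointed out that a construction of Chazelle \cite{C90} gives $K_{2,2}$-free incidence graphs of $n$ points and $n$ boxes in $\R^d$ with $\Omega(n(\log n/\log\log n)^{d-1})$ edges. The argument of \cite{T21} turns this into a lower bound of the same order for $R_{4d+2}(3,n)$. More recently, Tomon \cite{T26} constructed triangle-free intersection graphs of $n$ boxes in $\R^{6h-3}$ with independence number $n(\log n)^{-h+o(1)}$; these have complexity $12h-6$. Thus, to our knowledge, the best exponent $\gamma$ was only known to lie between roughly $t/4$ and an exponential function of $t$. We improve both estimates, and the new ones agree asymptotically.

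\begin{theorem}\label{thm:upper}
For all integers $t\geq 1$ and $s,n\geq 2$,
$$R_t(s,n)=O_t\big(s^{3^t}n(\log n)^{t-1}\big).$$
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that if $t$ is sufficiently large, and $n$ is sufficiently large with respect to $t$, then
$$R_t(3,n)\geq n(\log n)^{t-ct^{2/3}\log t}.$$
\end{theorem}

Hence, for every fixed $s\geq 3$ and all $n\geq n_0(s,t)$,
$$R_t(s,n)=n(\log n)^{(1-o(1))t},$$
where the $o(1)$ term tends to zero as $t\to\infty$. Most of the paper is devoted to Theorem \ref{thm:lower}. The upper bound has a short proof, which goes through the following coloring result.

\begin{theorem}\label{thm:color}
If $G$ is a semilinear graph of complexity $t$ with $n$ vertices and clique number $\omega$, then
$$\chi(G)\leq 3\,\omega^{(3^t+1)/2}\,(7\log_2 n+14)^{t-1}.$$
\end{theorem}

\subsection{The exponent of the clique size}

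The exponent of $s$ in Theorem \ref{thm:upper} is still exponential in $t$. The Frankl--Wilson graphs discussed in \cite{T21} only show that $\beta=\Omega(t^{1/4})$ is necessary, so one might hope for an improvement here as well. However, even the base $3$ cannot be lowered.

\begin{theorem}\label{thm:clique}
For every sufficiently large $t$, there are $q\geq 3^{t-O(\sqrt t)}$ and $c=c(t)$ such that
$$R_t(s,n)\geq \tfrac14(s-1)^q\,n\qquad\text{for all }s\geq 3\text{ and }n\geq s^{c}.$$
\end{theorem}

Taking $n=\lceil s^c\rceil$, we see that \eqref{eq:old} requires $\beta\geq 3^{t-O(\sqrt t)}$, whatever the value of $\gamma$. The closest earlier results concern arbitrary unions of $q$ comparability graphs. Improving on Dumitrescu and T\'oth \cite{DT}, Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCCDKO} showed that such a union can satisfy $|V(G)|/\alpha(G)=\omega(G)^q$. Theorem \ref{thm:clique} says that this behavior, up to a constant factor, can be realized with only $(1+o(1))\log_3q$ linear functions.

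\medskip

Section \ref{sect:prelim} collects the basic tools. Theorems \ref{thm:color} and \ref{thm:upper} are proved in Section \ref{sect:color}, Theorem \ref{thm:lower} in Section \ref{sect:triangle}, and Theorem \ref{thm:clique} in Section \ref{sect:clique}. Logarithms are to base 2.

\section{Preliminaries}\label{sect:prelim}

A \emph{test} on a finite set $V$ is a function on $V\times V$ of the form $(u,v)\mapsto\sgn(g(u)-h(v))$, where $g,h:V\to\R$. The sign of a linear function is a test. If $g=h$, we call the test a \emph{comparison}, and the comparison is \emph{injective} if $g$ is. Since $V$ is finite, we may let $g$ and $h$ take values in any linearly ordered set. In particular, their values may be words, which are always ordered lexicographically. A family of tests \emph{determines} a property of pairs $(u,v)\in V\times V$ if the property depends only on the outcomes of these tests at $(u,v)$.

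\begin{lemma}\label{lemma:compare}
Let $V$ be a finite set.
\begin{enumerate}
\item[(i)] Every comparison is determined by two injective comparisons.
\item[(ii)] Assign a word of length $q$ to each element of $V$. Then $1+\lceil\log q\rceil$ comparisons determine whether the words of $u$ and $v$ differ, and if so, the first position where they do.
\item[(iii)] Assign a finite sequence of reals to each element of $V$. Then two comparisons determine whether one of the sequences of $u$ and $v$ is a prefix of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), break ties in two opposite ways. For (ii), first compare the words. Then, for each $l\leq\lceil\log q\rceil$, compare them again with the alphabet reversed at those positions $b$ for which the $l$-th binary digit of $b-1$ is 1. The outcome changes exactly when the first difference is at such a position. For (iii), compare the sequences once with $-\infty$ appended, and once with $+\infty$ appended. The outcomes are equal and nonzero exactly when neither sequence is a prefix of the other.
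\end{proof}

Let $\iota(G)=\alpha(G)/|V(G)|$ be the \emph{independence ratio} of $G$. For a digraph, this refers to the underlying graph.

\begin{lemma}\label{lemma:blowup}
Suppose that $G$ has no clique of size $s$, and that $t$ tests determine adjacency in $G$. Then $R_t(s,n)\geq n/(2\iota(G))$ for every $n>|V(G)|$.
\end{lemma}

\begin{proof}
Replace each vertex by $\lfloor (n-1)/\alpha(G)\rfloor\geq n/(2\alpha(G))$ pairwise non-adjacent copies. The new graph has no clique of size $s$ and no independent set of size $n$. If the tests are given by $(g_i,h_i)$, represent each copy of $v$ by the vector $(g_1(v),h_1(v),\dots,g_t(v),h_t(v))$, with one more coordinate to make the points distinct. The tests become signs of linear functions. They also classify two copies of the same vertex correctly, as $(v,v)$ is a non-adjacent pair of $G$.
\end{proof}

Both of our constructions have the following form. A \emph{labelled digraph of dimension $M$} is a loopless digraph $\Gamma$, possibly with parallel arcs, in which every arc is labelled by a nonzero vector of $\{0,1\}^M$. For a positive integer $D$, the \emph{lift} $\lift\Gamma$ has vertex set $V(\Gamma)\times[D]^M$. We write $(e,\m x)\to(e',\m x')$ if $\m x-\m x'$ is a positive multiple of the label of some arc from $e$ to $e'$, and we join $u$ and $v$ if $u\to v$ or $v\to u$. We call $\m x$ the \emph{base point} of $(e,\m x)$.

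Lifts are a variant of the super-line graphs used in \cite{AP,T21}. The box graph of \cite[Section 3]{T26} is a lift of a transitive tournament, and the deletion argument below is of the same kind as the one used there.

\begin{lemma}\label{lemma:lift}
If $\Gamma$ has dimension $M$ and at most $K$ distinct labels, then $\iota(\lift\Gamma)\leq\iota(\Gamma)+KM/D$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set of the lift. Let $I'$ consist of those $(e,\m x)\in I$ such that for every label $\m w$ there is $c>0$ with $(e,\m x-c\m w)\in I$. At most $MD^{M-1}$ lines parallel to $\m w$ meet $[D]^M$, since the first grid point of such a line has a coordinate equal to 1. For fixed $e$ and $\m w$, the condition fails for at most one point of each line. Hence $|I\setminus I'|\leq |V(\Gamma)|KMD^{M-1}$.

If $(e,\m x),(e',\m x)\in I'$ and there is an arc from $e$ to $e'$ with label $\m w$, then $(e,\m x)$ is adjacent to some $(e',\m x-c\m w)\in I$, which is impossible. Therefore $|I'|\leq\alpha(\Gamma)D^M$.
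\end{proof}

We will use the following trivial observation three times.
\begin{equation}\label{eq:three}
\begin{minipage}{0.85\textwidth}
If any two of three words differ in exactly one position, then this position is the same for all three pairs.
\end{minipage}
\end{equation}

\section{Coloring semilinear graphs}\label{sect:color}

The proof in \cite{T21} splits the edges into exponentially many graphs, and pays a polylogarithmic factor for each. We split the vertices first, according to their levels in interval trees, so that the logarithmic factors are paid only once.

\begin{proof}[Proof of Theorem \ref{thm:color}]
Write $f_i(u,v)=g_i(u)-h_i(v)$. Replacing values by their ranks, we may assume that $g_i$ and $h_i$ map into $[2n]$. For $i<t$, let $J_i(v)$ be the closed interval with endpoints $g_i(v)$ and $h_i(v)$. Between two integers of the same 2-adic valuation there is one of larger valuation, so $J_i(v)$ contains a unique integer $p_i(v)$ of largest valuation. Also, set $p_t(v)=g_t(v)$.

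Partition the vertices $v$ into classes according to the following data:
\begin{itemize}
\item for each $i<t$, the valuation of $p_i(v)$, and the signs of $g_i(v)-p_i(v)$ and $h_i(v)-p_i(v)$;
\item the sign $\epsilon$ of $g_t(v)-h_t(v)$.
\end{itemize}
The two signs in the first item are not both positive and not both negative, so there are at most $3(7(\log n+2))^{t-1}$ classes. Fix a class $U$. For distinct $u,v\in U$, let $\sigma(u,v)=(\sgn(p_i(u)-p_i(v)))_{i\in[t]}$. We show that adjacency in $G[U]$ depends only on $\sigma(u,v)$.

Let $i<t$. If $p_i(u)\neq p_i(v)$, then an integer of larger valuation lies between them, and it belongs to neither $J_i(u)$ nor $J_i(v)$. Hence $f_i(u,v)$ has the sign of $p_i(u)-p_i(v)$. If $p_i(u)=p_i(v)$, then
$$f_i(u,v)=(g_i(u)-p_i(u))-(h_i(v)-p_i(v)),$$
and the sign of this number is fixed by the data of $U$. Finally,
$$f_t(u,v)=(p_t(u)-p_t(v))+(g_t(v)-h_t(v)),$$
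so $\sigma(u,v)$ also gives the sign of $f_t(u,v)$, provided that $\epsilon\cdot(p_t(u)-p_t(v))\geq0$. If this inequality fails, we read off adjacency from the pair $(v,u)$ instead, using $\sigma(v,u)=-\sigma(u,v)$.

For $\sigma\neq\m 0$, the relation $\sigma(u,v)=\sigma$ is a strict partial order, and $\sigma$ and $-\sigma$ give the same comparability graph. The pairs with $\sigma(u,v)=\m 0$ form a disjoint union of cliques, which is also a comparability graph. So $G[U]$ is the union of at most $(3^t+1)/2$ comparability graphs. Each of them is $\omega$-colorable by Mirsky's theorem, and the product coloring gives $\chi(G[U])\leq\omega^{(3^t+1)/2}$. Use disjoint sets of colors for different classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $G$ has $N\geq 2$ vertices, no clique of size $s$ and no independent set of size $n$. Then $N\leq n\chi(G)=O_t(s^{3^t-1}n(\log N)^{t-1})$. This implies $\log N=O_t(\log s\log n)$, and so $(\log N)^{t-1}=O_t(s(\log n)^{t-1})$.
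\end{proof}

\section{Triangle-free constructions}\label{sect:triangle}

In this section, we prove Theorem \ref{thm:lower}. Think of a test as assigning the interval $[g(v),h(v)]$ to each vertex $v$. Once we know that $g(u)<g(v)$, only the outcome at $(v,u)$ carries information. But an edge has to be recognized from both orders of its endpoints. The obvious solution is to use the tests in mirrored pairs, which wastes half of them. Instead, we build a graph with $m$ tests in which \emph{any two} of the tests work together, one for each order. This requires many auxiliary comparisons, but they turn out to be almost free.

\begin{theorem}\label{thm:block}
There is an absolute constant $C\geq1$ such that the following holds. Let $m\geq3$ and $L\geq 2^{m+1}$ be integers, and let $D\geq2$ be a power of $2$. Then there is a labelled digraph $\Gamma$ such that
\begin{enumerate}
\item[(i)] $\Gamma$ has dimension at most $m^2L$, it has at most $m^2L^2$ labels, and $\log|V(\Gamma)|=O(mL\log D)$;
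\item[(ii)] $\iota(\Gamma)=O_m(L^{-m+4\log m+5})$;
\item[(iii)] $\lift\Gamma$ is triangle-free;
\item[(iv)] adjacency in $\lift\Gamma$ is determined by $m$ tests and at most $Cm^3$ injective comparisons.
\end{enumerate}
\end{theorem}

We begin by deducing Theorem \ref{thm:lower}. We take a product of such graphs, in which the tests of the later factors also carry out the comparisons of the earlier ones.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $t_0=t-2(1+\lceil\log t\rceil)$. As long as $t_{b-1}\geq54C$, set
$$m_b=\lfloor(t_{b-1}/(2C))^{1/3}\rfloor\qquad\text{and}\qquad t_b=t_{b-1}-m_b.$$
Then $m_b\geq3$ and $Cm_b^3\leq t_b$. Each step decreases $t_b^{2/3}$ by at least a positive constant, so the process stops after $q=O(t^{2/3})$ steps, with $t_q<54C$. Thus
$$\gamma:=\sum_{b=1}^q(m_b-4\log m_b-5)=t-O(t^{2/3}\log t).$$

Let $L$ be large, and let $D$ be a power of 2 with $L^{t+3}\leq D<2L^{t+3}$. Let $\Gamma_b$ be given by Theorem \ref{thm:block} for $m_b,L,D$, and let $H_b=\lift{\Gamma_b}$. Define $\Gamma$ to be the lexicographic product of $\Gamma_1,\dots,\Gamma_q$. That is, $V(\Gamma)=\prod_bV(\Gamma_b)$, and if $e,e'$ first differ in position $b$, then the arcs from $e$ to $e'$ are the arcs from $e_b$ to $e'_b$. Their labels are padded with zeros, so that different factors use disjoint sets of coordinates. Let $G=\lift\Gamma$. The independence ratio is multiplicative under lexicographic products, so Lemma \ref{lemma:lift} gives
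$$\iota(G)\leq\prod_b\iota(\Gamma_b)+t^4L^3/D=O_t(L^{-\gamma}).$$
Moreover, $\log|V(G)|=O_t(L\log L)$.

Identify $V(G)$ with $\prod_bV(H_b)$. Let $u\neq v$, and let $b$ be the first index with $u_b\neq v_b$. Then $u$ and $v$ are adjacent if and only if $u_bv_b\in E(H_b)$ and $b$ is the last index at which their base points differ. In particular, the ends of an edge differ in exactly one of the $q$ base points. By \eqref{eq:three}, a triangle of $G$ would give a triangle in some $H_b$. So $G$ is triangle-free.

Next, we show that $t$ tests determine adjacency in $G$. By Lemma \ref{lemma:compare}(ii), $t-t_0$ comparisons determine whether $u=v$, the first index with $u_b\neq v_b$, and the last index, if any, at which the base points differ. Number the tests of $H_b$ as $(g_l,h_l)$ for $t_b<l\leq t_{b-1}$. Let the injective comparisons of $H_b$ be given by the functions $p_{b,l}$ for $l\in[t_b]$, with repetitions if necessary. For $t_b<l\leq t_{b-1}$, define a test on $V(G)$ by the words
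\begin{align*}
g^*_l(v)&=(p_{1,l}(v_1),\dots,p_{b-1,l}(v_{b-1}),g_l(v_b)),\\
h^*_l(v)&=(p_{1,l}(v_1),\dots,p_{b-1,l}(v_{b-1}),h_l(v_b)).
\end{align*}
For $l\leq t_q$, let $g^*_l(v)=h^*_l(v)=(p_{1,l}(v_1),\dots,p_{q,l}(v_q))$. Suppose that $u$ and $v$ first differ in position $b$. Then the tests with $l\leq t_b$ return the outcomes of the comparisons of $H_b$ at $(u_b,v_b)$, by injectivity. Those with $t_b<l\leq t_{b-1}$ return the outcomes of the tests of $H_b$. Together, they tell whether $u_bv_b\in E(H_b)$.

Finally, given a large $n$, we can choose $L=\Theta_t(\log n/\log\log n)$ so that $|V(G)|<n$. By Lemma \ref{lemma:blowup}, $R_t(3,n)=\Omega_t(nL^\gamma)$, which exceeds $n(\log n)^{\gamma-1}$ if $n$ is large enough.
\end{proof}

It remains to prove Theorem \ref{thm:block}. For the rest of this section, fix $m,L,D$, and let
$$N=2^m,\qquad k=\lfloor\log_{2N}L\rfloor,\qquad Q=(2N)^k.$$
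We need two ingredients: an algebraic lemma for property (iv), and an analytic one for property (ii).

\subsection{Recognizing a line in two ways}

Let $\m e_1,\dots,\m e_{2N}$ be the standard basis of $\R^{2N}$, and call the vectors $\m e_\xi+\m e_{N+\eta}$ with $\xi,\eta\in[N]$ \emph{basic}. Identify $(\R^{2N})^{\otimes k}$ with $\R^Q$ by listing $[2N]^k$ in lexicographic order. For words $a,b\in[N]^k$, let
$$\m w(a,b)=\bigotimes_{\rho=1}^k(\m e_{a(\rho)}+\m e_{N+b(\rho)})\in\{0,1\}^Q.$$
These vectors are nonzero and distinct, so no two of them are parallel. Write $(a,b)\prec(a',b')$ if there is $\rho\in[k]$ such that $a,a'$ first differ in position $\rho$, so do $b,b'$, and we have $a(\rho)<a'(\rho)$ and $b(\rho)<b'(\rho)$.

Let $\nu(\m d)$ be the position of the first nonzero coordinate of a vector $\m d$, with $\nu(\m 0)=\infty$. If $T$ is an invertible linear map of $\R^{2N}$ and $\m d\in(\R^{2N})^{\otimes l}$, let $\nu_T(\m d)=\nu(T^{\otimes l}\m d)$. The first nonzero coordinate of a tensor product is indexed by the first nonzero coordinates of its factors. Let $X$ be the identity map of $\R^{2N}$, and let $Y$ be the map that exchanges $\m e_\xi$ and $\m e_{N+\xi}$ for every $\xi\in[N]$. If $r(a)\in[Q]$ denotes the position of $a$ in $[2N]^k$, then
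\begin{equation}\label{eq:rank}
\nu_X(\m w(a,b))=r(a)\qquad\text{and}\qquad\nu_Y(\m w(a,b))=r(b).
\end{equation}

\begin{lemma}\label{lemma:line}
There is a family $\mathcal T$ of $O(m)$ invertible linear maps of $\R^{2N}$ with the following property. Let $(a,b)\prec(a',b')$, $\m w=\m w(a,b)$ and $\m w'=\m w(a',b')$. Suppose that $\m d\in\R^Q$ satisfies
\begin{equation}\label{eq:prefix}
\nu_T(\m d)\geq\min\{\nu_T(\m w),\nu_T(\m w')\}\qquad\text{for every }T\in\mathcal T,
\end{equation}
and that $\nu_S(\m d)\geq\nu_S(\m w')$ for at least one $S\in\{X,Y\}$. Then $\m d\in\R\m w'$.
\end{lemma}

\begin{proof}
For $A\subset[2N]$, let $U_A$ be the space of vectors supported on $A$ whose first $N$ coordinates have the same sum as the last $N$. Choose $O(\log N)=O(m)$ partitions $(A_1,A_2,A_3)$ of $[2N]$ such that every assignment of at most six elements to the three parts occurs in one of them. Random partitions have this property, by the union bound. For each chosen partition, put in $\mathcal T$ an invertible map $T$ that sends each of the nested spaces
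$$U_{A_1}\subset U_{A_1}+U_{A_2}\subset U_{A_1\cup A_2}$$
onto the span of a final segment of the standard basis. Each of the three spaces then has the form $\{\m y:\nu_T(\m y)\geq j\}$ for some $j$.

Let $\m v$ and $\m v'$ be the factors of $\m w$ and $\m w'$ in the first position where their factors differ. By the definition of $\prec$, their supports $P$ and $P'$ are disjoint, and $\nu_S(\m v)<\nu_S(\m v')$. Let
$$\mathcal T'=\{S\}\cup\{T\in\mathcal T:\nu_T(\m v')<\nu_T(\m v)\}.$$
If $\nu_T(\m v')<\nu_T(\m v)$, then $\nu_T(\m w')<\nu_T(\m w)$. Therefore,
\begin{equation}\label{eq:all}
\nu_T(\m d)\geq\nu_T(\m w')\qquad\text{for every }T\in\mathcal T'.
\end{equation}

We claim that if $\m v''$ is any basic vector, and $\m y\in\R^{2N}$ satisfies $\nu_T(\m y)\geq\nu_T(\m v'')$ for every $T\in\mathcal T'$, then $\m y\in\R\m v''$. Let $P''$ be the support of $\m v''$.

\textbf{Case 1.} $\m v''\neq\m v'$. Pick $j\in P'\setminus P''$. For any $i\notin P''$, there is a chosen partition with $P''\subset A_1$, $P\setminus P''\subset A_2$, $j\in A_3$ and $i\notin A_1$. The space $U_{A_1\cup A_2}$ contains $\m v$ but not $\m v'$, so the corresponding map belongs to $\mathcal T'$. As $\m v''\in U_{A_1}$, we get $\m y\in U_{A_1}$, and in particular $\m y(i)=0$. Since $i$ was arbitrary, $\m y\in U_{P''}=\R\m v''$.

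\textbf{Case 2.} $\m v''=\m v'$. For any $i\notin P\cup P'$, there is a chosen partition with $P\subset A_1$, $P'\subset A_2$ and $i\in A_3$. The space $U_{A_1}$ contains $\m v$ but not $\m v'$, so the corresponding map belongs to $\mathcal T'$. As $\m v'\in U_{A_1}+U_{A_2}$, we get $\m y\in U_{A_1}+U_{A_2}$. Since $i$ was arbitrary, $\m y\in U_P+U_{P'}$, that is, $\m y=c\m v+c'\m v'$. Now $\nu_S(\m y)\geq\nu_S(\m v')>\nu_S(\m v)$ forces $c=0$. This proves the claim.

Write $\m w'=\m v_1\otimes\dots\otimes\m v_k$, and regard $\m d$ as a matrix with $2N$ rows, indexed by the first tensor factor. Then $T^{\otimes k}\m d$ is the matrix $T\m d\,(T^{\otimes(k-1)})^{\top}$. For $T\in\mathcal T'$, its first $\nu_T(\m v_1)-1$ rows vanish by \eqref{eq:all}. As $T$ is invertible, the same rows of $T\m d$ vanish. By the claim, every column of $\m d$ is a multiple of $\m v_1$, so $\m d=\m v_1\otimes\m d'$. Then \eqref{eq:all} gives $\nu_T(\m d')\geq\nu_T(\m v_2\otimes\dots\otimes\m v_k)$ for every $T\in\mathcal T'$. Repeating the argument with $\m v_2,\dots,\m v_k$ finishes the proof.
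\end{proof}

\subsection{Guessing the scale of a segment}

Let $\Lambda=4D$ and $\Omega=\{0,\dots,\Lambda^Q-1\}$, with the uniform probability measure. Its size is a power of 2, and its \emph{dyadic intervals} are the sets obtained by repeated halving, including $\Omega$ and the singletons. For $a\in[N]^k$, an \emph{$a$-cell} is a dyadic interval of size $\ell(a)=\Lambda^{Q-r(a)+1}/2$. A \emph{segment} is a triple $(a,y,z)$, where $y$ is in the first quarter and $z$ is in the last quarter of the same $a$-cell. Note that
\begin{equation}\label{eq:length}
D\Lambda^{Q-r(a)}<z-y<\tfrac12\Lambda^{Q-r(a)+1}.
\end{equation}
Let $E$ be a set consisting of $|\Omega|/\ell(a)$ distinct copies of each segment $(a,y,z)$. Then $|E|=N^k|\Omega|^2/16$. In a uniformly random element of $E$, the word $a$ is uniform, the $a$-cell is uniform given $a$, and given both, $y$ and $z$ are independent and uniform in their quarters.

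Suppose that we try to guess the letters of $a$ one after the other, and that each guess may use the earlier letters and \emph{one} endpoint of the segment. The two endpoints together reveal $a$. Nevertheless, switching between them is of little help.

\begin{lemma}\label{lemma:guess}
Let $P_1,P_2\subset[k]$ be disjoint, and let $\varphi_\rho:[N]^{\rho-1}\times\Omega\to[N]$ for $\rho\in P_1\cup P_2$. The probability that a random $(a,y,z)\in E$ satisfies
\begin{align}
a(\rho)&=\varphi_\rho(a(1),\dots,a(\rho-1),y)\quad\text{for all }\rho\in P_1,\label{eq:left}\\
a(\rho)&=\varphi_\rho(a(1),\dots,a(\rho-1),z)\quad\text{for all }\rho\in P_2\label{eq:right}
\end{align}
is at most $16(16m)^kN^{-|P_1|-|P_2|}$.
\end{lemma}

We derive this from an inequality for mixed norms. For $\m p=(p_1,\dots,p_k)$ and $\m x\in\R^{[N]^k}$, define recursively
$$\|\m x\|_{\m p}=\Big(\sum_{\xi\in[N]}\|\m x(\xi,\cdot)\|_{(p_2,\dots,p_k)}^{p_1}\Big)^{1/p_1},$$
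starting from the absolute value when $k=0$. Let $p'=p/(p-1)$ and $\m p'=(p_1',\dots,p_k')$. By H\"older's inequality, $\langle\m x,\m y\rangle\leq\|\m x\|_{\m p}\|\m y\|_{\m p'}$. An \emph{averaging operator} $\mathcal A$ acts on vector-valued functions on $\Omega$ by averaging each coordinate over the dyadic intervals of some size, where the size may depend on the coordinate.

The next lemma is a special case of Bourgain's vector-valued version \cite{B86} of an inequality of Stein, see also \cite[Chapter 4]{HNVW}. We need the dependence on $k$, so we include a proof, which is the standard Calder\'on--Zygmund argument.

\begin{lemma}\label{lemma:stein}
Let $p\geq3$, $\m p\in\{p,p'\}^k$ and $\theta\in\{p,p'\}$. For every averaging operator $\mathcal A$ and every $F:\Omega\to\R^{[N]^k}$,
$$\big(\E\|\mathcal AF\|_{\m p}^\theta\big)^{1/\theta}\leq(8p)^k\big(\E\|F\|_{\m p}^\theta\big)^{1/\theta}.$$
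\end{lemma}

\begin{proof}
First, equip the target space with an arbitrary norm, and let $A_\theta$ be the operator norm of $\mathcal A$ on the corresponding space $L^\theta$. We show that
\begin{equation}\label{eq:extra}
A_{p'}\leq8pA_p\qquad\text{and}\qquad A_p\leq8pA_{p'}.
\end{equation}
As $\mathcal A$ is self-adjoint, the second inequality is the first one applied to the dual norm.

Let $f^*(y)$ be the largest average of $\|F\|$ over a dyadic interval containing $y$. Fix $\lambda>0$, let $B=\{f^*>\lambda\}$, and suppose that $B\neq\Omega$. The set $B$ is the disjoint union of the maximal dyadic intervals on which the average of $\|F\|$ exceeds $\lambda$. By maximality, these averages are at most $2\lambda$. Let $\bar F$ be obtained from $F$ by averaging over each of these intervals. Then $\|\bar F\|\leq2\min\{f^*,\lambda\}$ everywhere. A dyadic interval that is not contained in $B$ contains each of the maximal intervals that it meets, so $\mathcal AF=\mathcal A\bar F$ outside $B$. By Markov's inequality,
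$$\mathbb P(\|\mathcal AF\|>2A_p\lambda)\leq\mathbb P(B)+\frac{\E\|\bar F\|^p}{(2\lambda)^p}\leq2\,\E\min\{1,f^*/\lambda\}^p.$$
The resulting bound is trivially true if $B=\Omega$. Multiplying by $p'\lambda^{p'-1}$ and integrating over $\lambda>0$, we get
$$\frac{\E\|\mathcal AF\|^{p'}}{(2A_p)^{p'}}\leq\frac{2p}{p-p'}\,\E(f^*)^{p'}\leq4\,\E(f^*)^{p'}.$$
Doob's maximal inequality states that $\E(f^*)^{p'}\leq p^{p'}\E\|F\|^{p'}$, and \eqref{eq:extra} follows.

Now use induction on $k$, keeping $\Omega$ fixed. For $k=0$, the lemma is Jensen's inequality. For $k\geq1$ and $\theta=p_1$, both expectations split into sums over the first letter $\xi$, so the induction hypothesis gives the inequality with constant $(8p)^{k-1}$. The other value of $\theta$ follows from \eqref{eq:extra}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:guess}]
We may assume that $P_1\cup P_2=[k]$, by summing over all choices of constant functions $\varphi_\rho$ for the remaining positions. Define $F_1,F_2:\Omega\to\{0,1\}^{[N]^k}$ as follows: $F_1(y)$ is the indicator vector of the words $a$ satisfying \eqref{eq:left}, and $F_2(z)$ is that of the words satisfying \eqref{eq:right}. Let $\mathcal A$ average the coordinate $a$ over the $a$-cells. The average of a nonnegative function over a quarter of a cell is at most four times its average over the cell. Hence, the probability in question is at most
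$$16N^{-k}\,\E\langle\mathcal AF_1,\mathcal AF_2\rangle=16N^{-k}\,\E\langle\mathcal AF_1,F_2\rangle.$$
Take $p=m$, so that $N^{1/p}=2$. Let $p_\rho=p'$ for $\rho\in P_1$ and $p_\rho=p$ for $\rho\in P_2$. In the recursive evaluation of $\|F_1(y)\|_{\m p}$, every sum belonging to a position in $P_1$ has at most one nonzero term, and every position in $P_2$ costs a factor of at most $N^{1/p}$. So $\|F_1(y)\|_{\m p}\leq2^{|P_2|}$ for all $y$. Similarly, $\|F_2(z)\|_{\m p'}\leq2^{|P_1|}$ for all $z$. By Lemma \ref{lemma:stein},
$$\E\langle\mathcal AF_1,F_2\rangle\leq2^{|P_1|}\,\E\|\mathcal AF_1\|_{\m p}\leq2^{|P_1|}(8m)^k2^{|P_2|}=(16m)^k.$$
This gives the required bound.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Let $V(\Gamma)=E^m$. We write the entries of $e,e'\in E^m$ as $e_i=(a_i,y_i,z_i)$ and $e_i'=(a'_i,y'_i,z'_i)$. Labels and base points have the form $\m x=(\m x_{ij})_{1\leq i<j\leq m}$ with $\m x_{ij}\in\R^Q$. For each $i<j$, put an arc from $e$ to $e'$ if
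\begin{equation}\label{eq:arc}
y_i=y'_i,\qquad z_j=z'_j,\qquad(a_i,a_j)\prec(a'_i,a'_j).
\end{equation}
The label of this arc is $\m w(a'_i,a'_j)$ in the component $ij$, and zero in the other components. The dimension is $\binom m2Q$, there are at most $\binom m2N^{2k}$ labels, and $\log|E|=O(Q\log D)$. As $N^k\leq Q\leq L$, property (i) holds.

\medskip
\noindent\textbf{Proof of (ii).} Let $I$ be an independent set of $\Gamma$. Fix $e\in I$, $\rho\in[k]$ and $i<j$. Consider all $e'\in I$ such that $y'_i=y_i$, $z'_j=z_j$, and $a_i',a_j'$ agree with $a_i,a_j$, respectively, in the first $\rho-1$ positions. Let $Z\subset[N]^2$ be the set of their pairs $(a'_i(\rho),a'_j(\rho))$. By \eqref{eq:arc}, no element of $Z$ is strictly smaller than another in both coordinates. Therefore, at least one of the following holds:
\begin{itemize}
\item $a_i(\rho)$ is the largest $\xi$ with $(\xi,a_j(\rho))\in Z$;
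\item $a_j(\rho)$ is the smallest $\eta$ with $(a_i(\rho),\eta)\in Z$.
\end{itemize}
If the first holds, say that \emph{$j$ predicts $i$} at $\rho$; otherwise, say that \emph{$i$ predicts $j$} at $\rho$. For each $e$ and $\rho$, this defines a tournament on $[m]$. Moreover, there are functions $\varphi_{i,j,\rho}$ for $i\neq j$, depending only on $I$, such that whenever $j$ predicts $i$ at $\rho$, we have
\begin{equation}\label{eq:predict}
a_i(\rho)=\begin{cases}\varphi_{i,j,\rho}(e_j,a_i(1),\dots,a_i(\rho-1),y_i)&\text{if }i<j,\\ \varphi_{i,j,\rho}(e_j,a_i(1),\dots,a_i(\rho-1),z_i)&\text{if }i>j.\end{cases}
\end{equation}

In a random ordering of $[m]$, an index with $d$ predictors comes before all of them with probability $1/(d+1)$. The $l$-th smallest in-degree of a tournament is at least $(l-1)/2$, so the expected number of indices with no earlier predictor at $\rho$ is at most $\sum_{l=1}^m2/(l+1)\leq2\log m$. Hence, for every $e\in I$, there is an ordering of $[m]$ such that for all but at most $2k\log m$ pairs $(i,\rho)$, some earlier index predicts $i$ at $\rho$. The \emph{record} of $e$ consists of this ordering and, for each pair $(i,\rho)$, either one such earlier index or the symbol ``none''. There are at most $m!\,m^{mk}$ records.

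Fix a record, and reveal the entries of a uniformly random element of $E^m$ in the order given by the record. When $e_i$ is revealed, its recorded predictors are already known. So Lemma \ref{lemma:guess} bounds the conditional probability that $e_i$ satisfies its recorded equations \eqref{eq:predict}. Multiplying these bounds and summing over the records, we get
$$\frac{|I|}{|E|^m}\leq m!\,m^{mk}\cdot16^m(16m)^{mk}N^{-mk+2k\log m}=m!\,16^m\,(N^k)^{-m+4\log m+4},$$
where we used $N=2^m$. Here $N^k=Q^{m/(m+1)}$ and $L/(2N)<Q\leq L$. Thus $N^{-km}\leq Q^{-m+1}=O_m(L^{-m+1})$ and $N^k\leq L$, which gives (ii).

\medskip
\noindent\textbf{Proof of (iii).} Suppose that $\lift\Gamma$ contains a triangle. By \eqref{eq:three}, its three edges come from the same pair $i<j$. The word $a_i$ increases along the corresponding arcs, so we can name the vertices $u,u',u''$ with $u\to u'\to u''$ and $u\to u''$. Then $\m x_{ij}-\m x'_{ij}$ is a nonzero multiple of $\m w(a_i',a_j')$. It also equals $(\m x_{ij}-\m x''_{ij})-(\m x'_{ij}-\m x''_{ij})$, which is a multiple of $\m w(a''_i,a''_j)$. But $a_i'\neq a_i''$, so these two vectors are not parallel, a contradiction.

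\medskip
\noindent\textbf{Proof of (iv).} For $S\in\{X,Y\}$ and $\m d\in\R^Q$, let
$$\pi_S(\m d)=\sum_{l=1}^Q\Lambda^{Q-l}\,(S^{\otimes k}\m d)(l).$$
The map $S^{\otimes k}$ only permutes the coordinates. If $\m d\neq\m 0$ is an integer vector whose entries have absolute value less than $D$, then $\Lambda=4D$ implies
$$\tfrac12\Lambda^{Q-\nu_S(\m d)}<|\pi_S(\m d)|<D\Lambda^{Q-\nu_S(\m d)}.$$
By \eqref{eq:length}, for every such $\m d$ and every segment $(a,y,z)$,
\begin{equation}\label{eq:scale}
|\pi_S(\m d)|<z-y\quad\Longleftrightarrow\quad\nu_S(\m d)\geq r(a).
\end{equation}
For $i\in[m]$, define the $i$-th test by
$$g_i(e,\m x)=y_i+o_i(\m x),\qquad h_i(e,\m x)=z_i+o_i(\m x),\qquad\text{where }\ o_i(\m x)=\sum_{j>i}\pi_X(\m x_{ij})-\sum_{j<i}\pi_Y(\m x_{ji}).$$

Let $u=(e,\m x)$, $v=(e',\m x')$ and $i<j$. Write $\m d=\m x_{ij}-\m x'_{ij}$, $\m w=\m w(a_i,a_j)$ and $\m w'=\m w(a'_i,a'_j)$. Call the ordered pair $(u,v)$ an \emph{$ij$-candidate} if
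\begin{enumerate}
\item[(a)] $\m x$ and $\m x'$ agree outside the component $ij$;
\item[(b)] $\pi_X(\m d)>0$ and $\pi_Y(\m d)>0$;
\item[(c)] condition \eqref{eq:arc} holds;
\item[(d)] condition \eqref{eq:prefix} holds, with the family $\mathcal T$ of Lemma \ref{lemma:line}.
\end{enumerate}
One comparison determines (a), and two determine (b). Six determine (c): two for the equalities, and four for $\prec$, since $(a,b)\prec(a',b')$ holds exactly when the words
$$(a(1),\epsilon b(1),\dots,a(k),\epsilon b(k))\quad\text{and}\quad(b(1),\epsilon a(1),\dots,b(k),\epsilon a(k)),\qquad\epsilon\in\{-1,1\},$$
are all smaller than their primed versions. For (d), fix $T\in\mathcal T$, and assign to $u$ the first $\nu_T(\m w)-1$ coordinates of $T^{\otimes k}\m x_{ij}$. The inequality for $T$ in \eqref{eq:prefix} says that one of the sequences of $u$ and $v$ is a prefix of the other, so Lemma \ref{lemma:compare}(iii) applies. Altogether, by Lemma \ref{lemma:compare}(i), $O(m^3)$ injective comparisons determine for all $i<j$ whether $(u,v)$ is an $ij$-candidate. Comparisons are antisymmetric, so they also determine whether $(v,u)$ is one.

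If $u\to v$, then $(u,v)$ is clearly an $ij$-candidate for some $i<j$. Conversely, let $(u,v)$ be an $ij$-candidate. By (a) and (c),
\begin{align*}
g_i(u)-h_i(v)&=\pi_X(\m d)-(z'_i-y'_i),\\
g_j(v)-h_j(u)&=\pi_Y(\m d)-(z'_j-y'_j).
\end{align*}
By (b), \eqref{eq:scale} and \eqref{eq:rank}, the first number is negative if and only if $\nu_X(\m d)\geq\nu_X(\m w')$, and the second is negative if and only if $\nu_Y(\m d)\geq\nu_Y(\m w')$. By (d) and Lemma \ref{lemma:line}, each of these conditions is equivalent to $\m d\in\R\m w'$. By (a)--(c), this in turn is equivalent to $u\to v$.

Therefore, two vertices $u,v$ are adjacent if and only if, for some $i<j$,
\begin{itemize}
\item $(u,v)$ is an $ij$-candidate and $g_i(u)<h_i(v)$, or
\item $(v,u)$ is an $ij$-candidate and $g_j(u)<h_j(v)$.
\end{itemize}
This rule only uses outcomes at the ordered pair $(u,v)$, so (iv) holds.
\end{proof}

\section{Constructions with larger cliques}\label{sect:clique}

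In this section, we prove Theorem \ref{thm:clique}. The graph is a simple lift, and the main task is to describe it with few comparisons.

\begin{lemma}\label{lemma:hamming}
Let $h,k,q,D$ be positive integers with $q\leq3^{h(k-1)}/k$. Then $k(h+1)$ comparisons on $[D]^q$ determine whether two vectors differ in exactly one coordinate.
\end{lemma}

\begin{proof}
Let $B=3^h$, and list the elements of $\{1\}\times\{-1,0,1\}^h$ as $\tau_1,\dots,\tau_B$, in nondecreasing order of the size of their support. By the pigeonhole principle, there are distinct $\m c_1,\dots,\m c_q\in[B]^k$ with the same coordinate sum $\Sigma$. For $j\in[k]$ and $l\in[h+1]$, take the comparison given by the word
$$\big(\tau_{\m c_r(j)}(l)\cdot\m x(r)\big)_{r\in[q]},$$
where the indices $r$ are listed in an order that depends only on $j$, and in which $\m c_r(j)$ is nonincreasing.

If $\m x=\m x'$, all outcomes are zero. Otherwise, let $\Delta$ be the set of coordinates where the vectors differ. For fixed $j$, the $h+1$ outcomes form a vector with nonzero first entry, so this vector is $\pm\tau_{\m d(j)}$ for a unique $\m d(j)\in[B]$. Let $r$ be the first element of $\Delta$ in the $j$-th order. Then $\tau_{\m d(j)}$ agrees with $\tau_{\m c_r(j)}$ on the support of the latter. So either they are equal, or $\tau_{\m d(j)}$ has larger support. In both cases,
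$$\m d(j)\geq\m c_r(j)=\max_{r'\in\Delta}\m c_{r'}(j).$$
If $|\Delta|\geq2$, this implies $\sum_j\m d(j)>\Sigma$. If $\Delta=\{r\}$, then $\m d=\m c_r$, so the sum is equal to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Let $k=\lfloor\sqrt t\rfloor$, $h=\lfloor(t-4)/k\rfloor-1$ and $q=\lfloor3^{h(k-1)}/k\rfloor=3^{t-O(\sqrt t)}$. Let $\Gamma$ be the following tournament on $[s-1]^q$: if $a$ and $a'$ first differ in position $r$, and $a(r)<a'(r)$, then there is an arc from $a$ to $a'$, labelled by the $r$-th unit vector of $\R^q$. Let $D=q^2(s-1)^q$ and $G=\lift\Gamma$. Then $|V(G)|\leq s^{O_t(1)}$, and $\iota(G)\leq2(s-1)^{-q}$ by Lemma \ref{lemma:lift}. By \eqref{eq:three}, all edges of a clique come from the same position $r$. The vertices of the clique then have distinct letters $a(r)$, so $\omega(G)\leq s-1$.

We have $(a,\m x)\to(a',\m x')$ if and only if $\m x$ and $\m x'$ differ in exactly one coordinate and, for both $\epsilon\in\{-1,1\}$,
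\begin{align*}
(a(1),\epsilon\m x(1),\dots,a(q),\epsilon\m x(q))&<(a'(1),\epsilon\m x'(1),\dots,a'(q),\epsilon\m x'(q)),\\
(\m x(1),\epsilon a(1),\dots,\m x(q),\epsilon a(q))&>(\m x'(1),\epsilon a'(1),\dots,\m x'(q),\epsilon a'(q)).
\end{align*}
Indeed, these four inequalities say that $a,a'$ and $\m x,\m x'$ first differ in the same position $r$, with $a(r)<a'(r)$ and $\m x(r)>\m x'(r)$. By Lemma \ref{lemma:hamming} and antisymmetry, $k(h+1)+4\leq t$ comparisons determine adjacency in $G$. Now apply Lemma \ref{lemma:blowup}.
\end{proof}

\section{Concluding remarks}

We showed that the best exponent of $\log n$ in \eqref{eq:old} lies between $t-O(t^{2/3}\log t)$ and $t-1$, and that the best exponent of $s$ lies between $3^{t-O(\sqrt t)}$ and $3^t$. Since $\chi(G)\geq1/\iota(G)$, the same is true for the coloring problem.

Some papers, for example \cite{AT}, order the vertices and evaluate the defining functions only on increasing pairs, with no symmetry assumption. Our constructions remain valid under this convention. In the proof of Theorem \ref{thm:color}, one can treat $f_t$ like the other functions, and intersect each relation $\sigma(u,v)=\sigma$ with the order of the vertices. This gives $\chi(G)\leq\omega^{3^t}(7\log n+14)^t$, so the asymptotic answers are the same.

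We have not determined the lower order terms, and the following questions remain open.
\begin{itemize}
\item Is the best exponent of $\log n$ equal to $t-O(1)$? For $t=2$, the exponent $t-1$ in Theorem \ref{thm:color} is exact, since the shift graphs on pairs are triangle-free, are defined by two linear functions, and have logarithmic chromatic number.
\item Is the best exponent of $s$ of order $3^t$?
\end{itemize}

\end{document}
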